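\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Almost All Graphs Are Essentially Controllable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} We prove that almost every graph, with Laplacian dynamics, is controllable by one signal applied to any nonempty proper set of nodes. The reason is that its Laplacian characteristic polynomial is $x$ times an irreducible polynomial. The result holds for all independent edge probabilities between $C\log n/n$ and $1-C\log n/n$, a range that is optimal up to the constant $C$. The proof combines a new count of Laplacian eigenvectors over finite fields with the recently obtained zero-free half-plane for Dedekind zeta functions.

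\section{Introduction}

Vehicle formations, sensor networks and other groups of agents are often coordinated by letting each agent move towards its neighbors. An operator who wants to steer such a group can usually reach only some of the agents, called leaders, and may have to send them all the same signal.

Let $G$ be a simple graph on $\{1,\dots,n\}$, with $a_{ij}=1$ if $ij$ is an edge and $a_{ij}=0$ otherwise. The controlled network is
\begin{equation}\label{sys}
\dot x_i(t)=\sum_{j=1}^n a_{ij}[x_j(t)-x_i(t)]+b_iu(t),\qquad i=1,\dots,n,
\end{equation}
that is, $\dot x=-Lx+bu$, where $L$ is the Laplacian of $G$. The pair $(L,b)$ is \emph{controllable} if $b,Lb,\dots,L^{n-1}b$ span $\mathbb R^n$. The leaders are the nodes with $b_i\neq0$. Following \cite{AG}, we call $G$ \emph{essentially controllable} if $(L,b)$ is controllable for every $b\in\{0,1\}^n$ other than $0$ and the all-ones vector $\one$. These two vectors always fail, because $L\one=0$.

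Controllability of Laplacian networks was studied in \cite{Tanner,RJME}, where eigenvector tests and obstructions from symmetry were found. In \cite{AG}, Aguilar and Gharesifard showed that essentially controllable graphs form a strict subclass of the asymmetric graphs. Their computations suggest that the share of this subclass grows with $n$. See \cite[Section 3.5.3]{survey} for a recent account.

For the adjacency matrix, O'Rourke and Touri \cite{OT} proved Godsil's conjecture that almost every graph is controllable from the one vector $\one$. Less is known for the Laplacian, whose diagonal is determined by its other entries. Christoffersen, Luh, Nguyen and Wang \cite{CLNW} proved that for fixed $p$ the Laplacian of $G(n,p)$ has simple spectrum with high probability, and that each eigenvector has at most one very small coordinate. They left open whether this last coordinate can be excluded, which is needed for control from every single node.

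Essential controllability asks for much more, since $2^n-2$ inputs must work at once. A union bound cannot give this. Already the input $b=e_1$ fails whenever nodes $2$ and $3$ are twins, an event of probability $2^{-(n-2)}$ in $G(n,1/2)$. Godsil \cite{Godsil} observed that an irreducible characteristic polynomial handles all inputs together. Breuillard and Varj\'u \cite{BV} proved irreducibility of random polynomials by counting roots modulo primes, under the Riemann hypothesis for Dedekind zeta functions. Under the same hypothesis, their method was applied to matrices with independent entries in \cite{Eberhard} and to symmetric sign matrices in \cite{FJSS}. Neither model includes the Laplacian.

This leaves the question: does the proportion of essentially controllable graphs tend to one? We prove that it does, and that the same holds for sparse and inhomogeneous random graphs. We follow the strategy of \cite{BV}. The new ingredient is an estimate, sharp to first order, for the expected number of Laplacian eigenvectors modulo a large prime. In place of the Riemann hypothesis we use the zero-free half-plane of Cureton and Thorner \cite{CT}, which is stated in Section \ref{primes}.

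\section{Control a random network with Laplacian coupling}

Suppose that the $a_{ij}$, $i<j$, are independent, and that
\begin{equation}\label{model}
\Pr(a_{ij}=1)=p_{ij},\qquad p_{ij}(1-p_{ij})\ge\sigma>0 .
\end{equation}
Thus $\sigma\le1/4$. Put
\[
d=\sigma n,\qquad \tau=\min\{d,\sqrt n\},\qquad P_G(x)=\det(xI-L)/x .
\]
The Laplacian preserves the space $V=\{v:\sum_iv_i=0\}$, and $P_G$ is its characteristic polynomial there. We will prove that if $d\ge C\log n$, then $P_G$ is irreducible over $\Q$ with probability at least $1-e^{-c\tau}$. All constants, including those in $O(\cdot)$, are absolute.

We begin with the link between irreducibility and control.

{\bf Proposition 1.}\quad Let $n\ge3$, and suppose that $P_G$ is irreducible over $\Q$.
\begin{enumerate}
\item[(a)] For $b\in\Q^n$, the pair $(L,b)$ is controllable if and only if $b$ is nonconstant and $\sum_ib_i\ne0$.
\item[(b)] If $v$ is an eigenvector of $L$ with nonzero eigenvalue, then every $b\in\Q^n$ with $b\cdot v=0$ is constant.
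\end{enumerate}

{\bf Proof:}\quad Write $b=\beta\one+b'$ with $b'\in V$. If $b'\neq0$, the vectors $L^kb'$, $k\ge0$, span a nonzero rational invariant subspace of $V$. By irreducibility, this subspace is $V$.

For (a), if $\beta=0$ or $b'=0$, then $b$ lies in a proper invariant subspace. Otherwise, note that $P_G(0)\ne0$, since $P_G$ is irreducible of degree at least two. The span of the $L^kb$ contains $P_G(L)b=\beta P_G(0)\one$. Hence it contains $\one$, then $b'$, and then $V$.

For (b), we have $v\in V$, so $b\cdot v=0$ gives $L^kb'\cdot v=0$ for all $k$. If $b'\neq0$, then $v$ is orthogonal to $V$, which is impossible. \hfill$\square$

\subsection{Bound a partition function over a finite field}\label{part}

In this subsection $q$ is a sufficiently large prime, $\psi(t)=e^{2\pi\mathrm{i}t/q}$ for $t\in\F$, and $\eta=10^{-3}$. For $x=(x',x'')\in\F^2$, set
\[
Q(x)=x'x'',\qquad h(x)=1-\re\psi(Q(x)).
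\]
The function $h$ is even, takes values in $[0,2]$, and vanishes at $0$. An \emph{axis line} is a line in $\F^2$ on which one of the two coordinates is constant. There are $2q$ of them.

For a configuration $z=(z_1,\dots,z_n)\in(\F^2)^n$, define
\[
H(z)=\sum_{i<j}h(z_i-z_j),\qquad Z=\sum_z e^{-\sigma H(z)},
\]
where the last sum is over the configurations that are \emph{not contained in an axis line}. Configurations on an axis line have $H=0$, and there are about $2q^{n+1}$ of them. We will show that $Z$ is much smaller than this.

Put $\mu(\gamma)=(1+e^{-2\gamma})/2$. This function is decreasing and log-convex, with $\mu(0)=1$, $\mu(1)<0.57$ and $\mu(2)<e^{-2/3}$. Hence $\mu(\gamma)\le e^{-\gamma/3}$ for $0\le\gamma\le2$.

{\bf Lemma 1.}\quad (a) For $A\subseteq\F^2$, let $T_A(x)=\sum_{y\in A}\psi(Q(x-y))$. Then
\[
\sum_{x\in\F^2}|T_A(x)|^2=q^2|A|,\qquad
\sum_{x\in\F^2}|T_A(x)|^4\le q^2\sum_{u\in\F^2}|A\cap(A+u)|^2 .
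\]
(b) If $\ell$ is an axis line, $y_1,\dots,y_s\notin\ell$ and $\beta>0$, then
\[
\sum_{x\in\ell}\exp\Big(-\beta\sum_{j=1}^sh(x-y_j)\Big)\le q\,\mu(\beta s).
\]

{\bf Proof:}\quad (a) We have $Q(x-y)=Q(x)+Q(y)-x'y''-x''y'$. So $|T_A(x)|$ is the modulus of the Fourier transform of $g=1_A\,\psi(Q)$ at the frequency $(x'',x')$. Apply Parseval's identity to $g$ and to its autocorrelation $u\mapsto\sum_yg(y+u)\overline{g(y)}$. The latter has modulus at most $|A\cap(A+u)|$.

(b) Since $y_j\notin\ell$, the map $x\mapsto Q(x-y_j)$ is a bijection from $\ell$ to $\F$. By H\"older's inequality, the sum is at most $\sum_{t\in\F}e^{-\beta s(1-\re\psi(t))}$. The quantity $1-\re\psi(t)$ lies in $[0,2]$ and has mean one. The bound now follows from convexity of the exponential. \hfill$\square$

The next lemma describes the large sets on which $h$ is small. Its middle step is Fournier's argument \cite{Fournier} that a set of nearly maximal additive energy is close to a coset.

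{\bf Lemma 2.}\quad Suppose that $S\subseteq\F^2$ has size $m\ge(1-\eta)q$, and that $\sum_{x,y\in S}h(x-y)\le\eta m^2$. Then some axis line contains at least $(1-30\eta)m$ points of $S$.

{\bf Proof:}\quad The hypothesis says that
\begin{equation}\label{corr}
\sum_{x\in S}\re T_S(x)\ge(1-\eta)m^2 .
\end{equation}
Let $\rho(u)=|S\cap(S+u)|$, so that $\sum_u\rho(u)=m^2$. By (\ref{corr}), H\"older's inequality and Lemma 1(a),
\[
m\le\frac q{1-\eta},\qquad
\sum_u\rho(u)^2\ge\frac{(1-\eta)^4m^5}{q^2}\ge(1-6\eta)m^3 .
\]
The function $\Delta(u)=1-\rho(u)/m=|S\triangle(S+u)|/(2m)$ is even and subadditive, and
\begin{equation}\label{energy}
\sum_u\rho(u)\Delta(u)\le6\eta m^2 .
\end{equation}

Let $B=\{u:\Delta(u)\le1/10\}$. By (\ref{energy}), $\sum_{u\in B}\rho(u)\ge(1-60\eta)m^2$, and so $|B|\ge m/2$. Suppose that $1/5<\Delta(u)\le2/5$ for some $u$. On $u+B$ we then have $1/10\le\Delta\le1/2$, and hence $\rho\Delta=m\Delta(1-\Delta)\ge0.09m$. This contradicts (\ref{energy}). Therefore $\Gamma=\{u:\Delta(u)\le1/5\}$ is closed under addition, and is a subgroup.

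Since $B\subseteq\Gamma$ and $\rho\ge4m/5$ on $\Gamma$, we have $m/2\le|\Gamma|\le5m/4$. As $q$ is a large prime, $\Gamma$ is a line through the origin. Summing over its cosets $\ell$ and using (\ref{energy}) again, we get
\[
\sum_\ell|S\cap\ell|^2=\sum_{u\in\Gamma}\rho(u)\ge(1-30\eta)m^2 .
\]
Thus some coset $\ell$ contains at least $(1-30\eta)m$ points of $S$.

Write $\ell=\{x_0+tu:t\in\F\}$, and suppose that $Q(u)\ne0$. The matrix $q^{-1/2}\psi(Q(u)(t-t')^2)$, indexed by $t,t'\in\F$, is unitary. Hence the pairs $x,y\in S\cap\ell$ contribute at most $\sqrt q\,m$ to the left side of (\ref{corr}). There are at most $60\eta m^2$ other pairs. For large $q$ this contradicts (\ref{corr}). So $Q(u)=0$, and $\ell$ is an axis line. \hfill$\square$

We now fix the remaining constants. Since $(1-\eta)(1+\eta/2)<1-\eta/2$, we can choose $0<\varepsilon<1/2$ such that
\begin{equation}\label{eps}
(8/\eta)^\varepsilon(1-\eta)^{1-2\varepsilon}(1+\eta/2)\le1-\eta/2 .
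\end{equation}
Put $\delta=\varepsilon\eta/6$ and $c_0=\delta/250$.

{\bf Proposition 2.}\quad If $n$ is sufficiently large and $q$ is a prime with $n<q\le e^{c_0\tau}$, then $Z\le q^{n+1}e^{-\eta d}$.

{\bf Proof:}\quad The hypothesis gives $\log q\le c_0d$ and $(\log q)^2\le c_0^2n$. In particular, $d$ is large. Let $s(z)\ge1$ be the minimum, over all axis lines $\ell$, of the number of indices $i$ with $z_i\notin\ell$. Put $r=\lceil2/\sigma\rceil\le3n/d$.

\emph{Step 1: configurations with $s(z)<r$.} Fix $1\le s<r$. Then $\sigma s<2$ and $s\le n/4$. There are at most $2q(nq^2)^s$ choices for the line, the $s$ exceptional indices, and their positions off the line. In $H$, keep only the pairs with exactly one exceptional index. By Lemma 1(b), the sum over the other $n-s$ points is at most
\[
(q\mu(\sigma s))^{n-s}\le q^{n-s}e^{-ds/4}.
\]
Since $nq\le q^2\le e^{d/8}$, these configurations contribute at most
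\begin{equation}\label{near}
2q^{n+1}\sum_{s\ge1}(nq)^se^{-ds/4}\le4q^{n+1}e^{-d/8}.
\end{equation}

\emph{Step 2: a small family of containers.} For a configuration $z$, define
\[
U_z(y)=\frac1n\sum_{j=1}^nh(y-z_j),\qquad\text{so that}\qquad
\sigma H(z)=\frac d2\sum_{i=1}^nU_z(z_i).
\]
Say that $A\subseteq\F^2$ \emph{fits} $z$ if $\{U_z\le\delta\}\subseteq A\subseteq\{U_z\le3\delta\}$. We obtain such sets by sampling, as in the container arguments of \cite{CMMM}.

Let $k=\lceil6\delta^{-2}\log q\rceil$, and draw $y_1,\dots,y_k$ independently and uniformly from the list $z_1,\dots,z_n$. By Hoeffding's inequality, the probability that $k^{-1}\sum_lh(y-y_l)$ differs from $U_z(y)$ by more than $\delta$ for some $y$ is at most $2q^2e^{-k\delta^2/2}<1$. So, for a suitable sample, the set $\{y:k^{-1}\sum_lh(y-y_l)\le2\delta\}$ fits $z$. This set depends only on the sample. Consequently, there is one family of at most
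\begin{equation}\label{family}
q^{2k}\le\exp(14\delta^{-2}c_0^2n)\le e^{\eta n/4}
\end{equation}
sets such that every configuration is fitted by a member of the family.

Fix a set $A$, and let $Z_A$ be the sum of $e^{-\sigma H(z)}$ over all $z$ that are fitted by $A$ and have $s(z)\ge r$. We claim that
\begin{equation}\label{claim}
Z_A\le\big((1-\eta/2)q\big)^n .
\end{equation}
Since $e^{-d\delta/4}\le q^{-3}$, every $z$ fitted by $A$ satisfies
\begin{equation}\label{outside}
e^{-\sigma H(z)/2}\le q^{-3\,\#\{i\,:\,z_i\notin A\}} .
\end{equation}
Define
\[
S=\Big\{x\in A:\ \sum_{y\in A}h(x-y)\le\frac\eta2|A|\Big\}.
\]
For such $z$ we have $\sum_i\sum_{y\in A}h(z_i-y)=n\sum_{y\in A}U_z(y)\le3\delta n|A|$. Therefore
\begin{equation}\label{markov}
\#\{i:z_i\in A\setminus S\}\le6\delta n/\eta=\varepsilon n .
\end{equation}
Also $|T_A(x)|\ge(1-\eta/2)|A|$ for $x\in S$, so Lemma 1(a) gives
\begin{equation}\label{uncertainty}
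|S|\,|A|\le q^2/(1-\eta).
\end{equation}
We prove (\ref{claim}) in two cases.

\emph{Step 3: the case $|S|\le(1-\eta)q$.} Put
\[
\alpha=\max\{|A|,q\},\qquad m=\min\{(1-\eta)q,\ 2q^2/\alpha\},\qquad \theta=\frac{\eta m}{4\alpha}\le1 .
\]
Then $m\ge1$, and $|S|\le m$ by (\ref{uncertainty}). Define a weight $W$ on $\F^2$ to be $1$ on $S$, $\theta$ on $A\setminus S$, and $q^{-3}$ outside $A$. Its total mass is at most
\[
m+\eta m/4+1/q\le(1+\eta/2)m.
\]
By (\ref{outside}) and (\ref{markov}), $e^{-\sigma H(z)}\le\theta^{-\varepsilon n}\prod_iW(z_i)$ for every $z$ fitted by $A$. Hence
\begin{align*}
Z_A^{1/n}&\le\theta^{-\varepsilon}(1+\eta/2)m
=(4/\eta)^\varepsilon(\alpha m)^\varepsilon m^{1-2\varepsilon}(1+\eta/2)\\
&\le(8/\eta)^\varepsilon(1-\eta)^{1-2\varepsilon}(1+\eta/2)\,q .
\end{align*}
Now (\ref{claim}) follows from (\ref{eps}).

\emph{Step 4: the case $|S|>(1-\eta)q$.} By (\ref{uncertainty}), $|A|\le(1+3\eta)q\le2|S|$. Thus
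\[
\sum_{x,y\in S}h(x-y)\le\frac\eta2|A||S|\le\eta|S|^2.
\]
Lemma 2 gives an axis line $\ell$ with $|S\cap\ell|\ge(1-31\eta)q$, so $|A\setminus\ell|\le34\eta q$.

Each configuration counted in $Z_A$ has a set $J$ of $r$ indices with $z_j\notin\ell$ for all $j\in J$. There are at most $(nq^2)^r\le q^{3r}\le e^{9c_0n}$ choices for $J$ and these points. Apply (\ref{outside}) to one half of $H$. In the other half, keep only the pairs with exactly one index in $J$. This gives
\[
e^{-\sigma H(z)}\le\prod_{i\notin J}W'(z_i),\qquad
W'(x)=q^{-3\cdot1_{\{x\notin A\}}}\exp\Big(-\frac\sigma2\sum_{j\in J}h(x-z_j)\Big).
\]
Sum $W'$ separately over $\ell$, over $A\setminus\ell$, and over the remaining points. Since $\sigma r/2\ge1$, Lemma 1(b) yields
\[
\sum_xW'(x)\le0.57q+34\eta q+1/q\le2q/3 .
\]
Hence $Z_A\le(2e^{9c_0}q/3)^n$, which implies (\ref{claim}).

Finally, (\ref{near}), (\ref{family}) and (\ref{claim}) give
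\[
Z\le4q^{n+1}e^{-d/8}+q^ne^{-\eta n/4}.
\]
This is at most $q^{n+1}e^{-\eta d}$, because $d\le n/4$ and both $d$ and $q$ are large. \hfill$\square$

\subsection{Count irreducible factors by reduction modulo primes}\label{primes}

Let $K$ be a number field of degree $n_K$ and discriminant $D_K$, and let $\zeta_K$ be its Dedekind zeta function. We use two results from the literature.

\begin{enumerate}
\item[(F1)] For every number field $K$, the function $\zeta_K$ has no zero with $\re s>31/32$. This is due to Cureton and Thorner \cite[Theorem 1.1]{CT}, building on \cite{OpenAI}. Liu \cite{Liu} obtains a wider half-plane.
\item[(F2)] Put $\mathcal L(t)=\log|D_K|+n_K\log(|t|+2)$. The number of nontrivial zeros $\xi$ of $\zeta_K$ with $|\operatorname{Im}\xi-t|\le1$ is $O(\mathcal L(t))$. For $1/2\le\re s\le3$ and $\operatorname{Im}s=t$,
\[
\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}-\sum_{|\operatorname{Im}\xi-t|\le1}\frac1{s-\xi}=O(\mathcal L(t)).
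\]
These classical estimates are in \cite[Section 5]{LO}.
\end{enumerate}

For a square integer matrix $M$ and a prime $q$, let
\[
R_q(M)=\frac1{q-1}\sum_{\lambda\in\F}\big(|\ker_{\F}(M-\lambda I)|-1\big).
\]
This is the number of eigenvectors of $M$ modulo $q$, up to scalars. Put $\omega_q=(1-q/X)\log q$.

The next proposition is the counting principle of \cite{BV}, with (F1) in place of the Riemann hypothesis. See \cite{FSW} for more general prime ideal theorems of this kind. We count eigenvectors instead of roots, so that repeated factors are detected as well.

{\bf Proposition 3.}\quad Let $X\ge n\ge2$. Let $M$ be an integer matrix of order at most $n$ that is diagonalizable over $\mathbb R$, with eigenvalues in $[0,2n]$. Let $\nu(M)$ be the number of irreducible factors over $\Q$ of its characteristic polynomial, counted with multiplicity. Then, with sums over primes,
\begin{align}
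\nu(M)&\le\frac2X\sum_{n<q\le X}\omega_qR_q(M)+O(n^4X^{-1/64}),\label{count}\\
1&=\frac2X\sum_{n<q\le X}\omega_q+O(n^4X^{-1/64}).\label{pnt}
\end{align}

{\bf Proof:}\quad For a number field $K$, Mellin inversion gives
\[
\Psi_K(X):=\sum_{\mathfrak p,\ j\ge1}\Big(1-\frac{N\mathfrak p^j}X\Big)_+\log N\mathfrak p
=\frac1{2\pi\mathrm i}\int_{\re s=2}-\frac{\zeta_K'}{\zeta_K}(s)\frac{X^s\,ds}{s(s+1)} .
\]
By (F1) and (F2), $\zeta_K'/\zeta_K(s)+1/(s-1)=O(\mathcal L(t))$ for $63/64\le\re s\le2$. Move the contour to $\re s=63/64$. Only the pole at $s=1$ is crossed, so
\begin{equation}\label{pit}
\Psi_K(X)=X/2+O\big(X^{63/64}(\log|D_K|+n_K)\big).
\end{equation}
Taking $K=\Q$ and removing proper prime powers and the primes up to $n$, we obtain (\ref{pnt}).

Write the characteristic polynomial of $M$ as $\prod_ff^{k_f}$, with distinct monic irreducible $f$, and let $F=\prod_ff$. Then $1\le|\disc F|\le(2n)^{n^2}$. Call a prime $q$ \emph{good} if $q>n$ and $q\nmid\disc F$. The sum of $\log q$ over all other primes is $O(n^3)$.

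Fix a factor $f$, and let $K$ be generated by one of its roots. Then $|D_K|\le|\disc f|\le(2n)^{n\deg f}$. For good $q$, Dedekind's theorem says that the number of prime ideals of norm $q$ equals the number $N_f(q)$ of roots of $f$ in $\F$. In $\Psi_K(X)$, the terms for which $N\mathfrak p^j$ is not prime contribute $O(\sqrt X\log X\cdot\deg f)$. The terms for which it is a prime that is not good contribute $O(n^3\deg f)$. So (\ref{pit}) gives
\begin{equation}\label{onefactor}
\sum_{q\le X,\ q\ \mathrm{good}}\omega_qN_f(q)=X/2+O(n^3X^{63/64}\deg f).
\end{equation}

Since $M$ is diagonalizable, $F(M)=0$. For good $q$, the polynomial $F$ is separable modulo $q$, so the reduction of $M$ is diagonalizable over $\overline{\mathbb F}_q$. A root of $f$ in $\F$ therefore has an eigenspace of dimension $k_f$, which contains at least $k_f$ lines. Different factors have no common root modulo $q$. Hence $R_q(M)\ge\sum_fk_fN_f(q)$. Multiplying (\ref{onefactor}) by $k_f$ and summing over $f$ proves (\ref{count}). \hfill$\square$

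\subsection{Control a network from every set of leaders}

We now prove the main results. Theorem 1 concerns the characteristic polynomial, and Theorem 2 concerns control.

{\bf Theorem 1.}\quad There are absolute constants $C,c,n_0>0$ with the following property. If $n\ge n_0$ and $G$ satisfies (\ref{model}) with $\sigma n\ge C\log n$, then
\[
\Pr\big(P_G\text{ is irreducible over }\Q\big)\ge1-\exp\big(-c\min\{\sigma n,\sqrt n\}\big).
\]

{\bf Proof:}\quad Take $C=512/c_0$ and $X=e^{c_0\tau}$. For large $n$ we have $\tau\ge C\log n$, so $n^4\le X^{1/128}$. Let $M$ be the integer matrix of $L|_V$ in the basis $e_i-e_n$, $i<n$. It is diagonalizable, its eigenvalues lie in $[0,n]$, and its characteristic polynomial is $P_G$.

Fix a prime $q$ with $n<q\le X$, and fix $\lambda\in\F$. Let $V_q=\{v\in\F^n:\sum_iv_i=0\}$. Since $q\nmid n$, we have $\F^n=V_q\oplus\F\one$, and the dot product is nondegenerate on $V_q$. As in the moment computations of \cite{Wood}, orthogonality of characters gives
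\begin{equation}\label{fourier}
|\ker_{\F}(M-\lambda I)|-1=q^{1-n}\sum_{v\in V_q\setminus\{0\}}\ \sum_{w\in V_q}\psi(w\cdot Lv-\lambda\,w\cdot v).
\end{equation}
The terms with $w=0$ contribute at most $1$.

For the other terms, put $z_i=(v_i,w_i)$. Then
\[
w\cdot Lv=\sum_{i<j}a_{ij}(v_i-v_j)(w_i-w_j)=\sum_{i<j}a_{ij}Q(z_i-z_j).
\]
The right side is a sum of independent terms, so the dependence between the entries of $L$ has disappeared. For $x\in\F^2$,
\[
|\E\,\psi(a_{ij}Q(x))|^2=1-2p_{ij}(1-p_{ij})h(x)\le e^{-2\sigma h(x)}.
\]
Therefore
\begin{equation}\label{char}
|\E\,\psi(w\cdot Lv)|\le e^{-\sigma H(z)} .
\end{equation}

A configuration $z$ lies on no axis line exactly when both $v$ and $w$ are nonconstant. Each nonconstant vector is, in a unique way, a nonzero element of $V_q$ plus a constant vector. Adding constant vectors to $v$ and $w$ does not change $H$. Thus the sum of $e^{-\sigma H(z)}$ over $v,w\in V_q\setminus\{0\}$ equals $q^{-2}Z$. By (\ref{fourier}), (\ref{char}) and Proposition 2,
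\[
\E|\ker_{\F}(M-\lambda I)|-1\le1+q^{-n-1}Z\le1+e^{-\eta d}.
\]
Summing over $\lambda$, we obtain in particular
\begin{equation}\label{mean}
\E R_q(M)\le\frac q{q-1}\big(1+e^{-\eta d/2}\big).
\end{equation}

Take expectations in (\ref{count}). Use (\ref{mean}), (\ref{pnt}) and the bound $\sum_{q\le X}\omega_q/(q-1)=O(\log^2X)$. This gives
\[
\E\,\nu(M)\le1+O\big(e^{-\eta d/2}+X^{-1/128}\big)\le1+e^{-c\tau},
\]
with $c=c_0/256$ and $n$ large. Since $\nu(M)\ge1$ always, $\Pr(\nu(M)\ge2)\le\E\,\nu(M)-1\le e^{-c\tau}$. \hfill$\square$

{\bf Theorem 2.}\quad Under the hypotheses of Theorem 1, the following statements hold simultaneously with probability at least $1-e^{-c\tau}$.
\begin{enumerate}
\item[(a)] The network (\ref{sys}) is controllable for every nonconstant $b\in\Q^n$ with $\sum_ib_i\ne0$. In particular, $G$ is essentially controllable.
\item[(b)] The spectrum of $L$ is simple. The entries of each nonconstant eigenvector are nonzero and pairwise distinct, and no nonempty proper subset of them has sum zero.
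\item[(c)] For every nonempty proper set $S$ of nodes, with complement $T$, the follower system $\dot x_T=-L_{TT}x_T-L_{TS}u$ of \cite{Tanner,RJME} is controllable.
\end{enumerate}
In particular, all but a fraction $e^{-c\sqrt n}$ of the graphs on $\{1,\dots,n\}$ are essentially controllable when $n$ is large.

{\bf Proof:}\quad By Theorem 1, we may assume that $P_G$ is irreducible. Part (a) is Proposition 1(a). The roots of $P_G$ are distinct and nonzero, so the spectrum is simple. The rest of (b) follows from Proposition 1(b), applied to $e_i-e_j$ and to indicator vectors.

If (c) fails, the Popov--Belevitch--Hautus test gives an eigenvector $y$ of $L_{TT}$ with $L_{ST}y=0$. Extending $y$ by zero gives an eigenvector of $L$ that vanishes on $S$. This contradicts (b).

For the last statement, take all $p_{ij}=1/2$ and $\sigma=1/4$. \hfill$\square$

{\bf Remark 1.}\quad Essentially controllable graphs are asymmetric \cite{AG}, and every asymmetric graph has exactly $n!$ labelings. So Theorem 2 also shows that, up to isomorphism, the ratio of essentially controllable graphs to asymmetric graphs tends to one.

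{\bf Remark 2.}\quad The range of densities is optimal up to the constant $C$. For fixed $\gamma<1$ and $p\le\gamma\log n/n$, the graph $G(n,p)$ is disconnected with high probability. Then $0$ is a multiple eigenvalue, and no vector $b$ gives controllability. Moreover, for $p\le1/2$ and $\sigma=p(1-p)$, node $1$ is isolated with probability $(1-p)^{n-1}\ge e^{-4d}$. So for $d\le\sqrt n$, the exponent in the failure probability has the correct order. The case $p>1/2$ is symmetric, because complementation replaces $L|_V$ by $nI-L|_V$.

{\bf Remark 3.}\quad The probabilities $p_{ij}$ need not be equal. For example, start from an arbitrary graph and change the status of each pair of nodes independently with probability $2C\log n/n$. The resulting graph is essentially controllable with high probability, however symmetric the original graph was.

\subsection{Control a network with pinning gains}

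Suppose that some nodes also receive local feedback, so that the network becomes $\dot x=-(L+D)x+bu$ with $D$ diagonal. Proposition 2 applies to this case too. One pinned node is enough to remove the restrictions on $b$ in Theorem 2(a).

{\bf Theorem 3.}\quad Assume the hypotheses of Theorem 1. Let $D$ be a fixed diagonal matrix with entries in $\{0,1,\dots,n\}$, not all equal. With probability at least $1-e^{-c\tau}$, the characteristic polynomial of $L+D$ is irreducible over $\Q$, and $(L+D,b)$ is controllable for every nonzero $b\in\Q^n$.

{\bf Proof:}\quad Put $M=L+D$, whose eigenvalues lie in $[0,2n]$. For $q$ and $\lambda$ as in the proof of Theorem 1,
\[
|\ker_{\F}(M-\lambda I)|=q^{-n}\sum_{v,w\in\F^n}\psi\big(w\cdot(M-\lambda I)v\big).
\]
The vector $y=(M-\lambda I)\one=(D-\lambda I)\one$ is nonzero modulo $q$, since $q>n$. Hence the terms with $v$ constant have sum $q^n$. By symmetry, so do the terms with $w$ constant. The terms with both constant have sum $\sum_{\alpha,\beta\in\F}\psi(\alpha\beta\,\one\cdot y)\ge0$.

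Apply (\ref{char}) to the remaining terms. By inclusion--exclusion and Proposition 2,
\[
\E|\ker_{\F}(M-\lambda I)|\le2+q^{-n}Z\le2+qe^{-\eta d}\le2+e^{-\eta d/2}.
\]
Thus (\ref{mean}) holds for $M$, and irreducibility follows as in Theorem 1. An irreducible characteristic polynomial excludes every nonzero proper rational invariant subspace. So the vectors $M^kb$ span $\Q^n$ for each nonzero rational $b$. \hfill$\square$

\section{Examples}

Two small networks illustrate the role of irreducibility.

\subsection{The polynomial is irreducible}

Take six nodes and the edges $12$, $13$, $23$, $14$, $25$, $56$. Expanding the determinant gives
\[
P_G(x)=x^5-12x^4+52x^3-98x^2+76x-18 .
\]
This polynomial is irreducible by Eisenstein's criterion at $2$. Proposition 1 then shows, with no rank computation, that all $62$ nonempty proper sets of leaders control the network.

\subsection{The polynomial is reducible}

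Take the path on four nodes. Here $P_G(x)=(x-2)(x^2-4x+2)$. The spectrum is simple, and the eigenvectors have entries $\cos((2j-1)k\pi/8)$, where $j=1,\dots,4$ and $k=0,\dots,3$. None of these entries vanishes, so each single node controls the network. However, the eigenvector $(1,-1,-1,1)^\top$ is orthogonal to $b=(1,1,0,0)^\top$, so the leaders $\{1,2\}$ do not control it. Thus simple spectrum and nonvanishing eigenvectors do not imply essential controllability.

\section{Conclusions}

We have shown that almost every graph is essentially controllable. The same is true of random graphs with independent edges, down to a constant multiple of the connectivity threshold. Both facts follow from irreducibility of the reduced Laplacian characteristic polynomial.

The only nonclassical result used without proof is (F1), which comes from the recent preprints \cite{CT,Liu}. Any fixed half-plane $\re s>1-\kappa$, $\kappa>0$, free of zeros for all number fields would serve, with different constants. Proposition 2 and the bound (\ref{mean}) do not depend on it.

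We have not determined whether essential controllability begins exactly at the connectivity threshold, or whether the failure probability for $G(n,1/2)$ is $e^{-\Theta(n)}$.

\end{document}
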